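\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{teo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}[1][Proof]{\medskip\noindent\textit{#1. }\upshape}{\hfill$\blacksquare$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Weak-strong uniqueness for rigid bodies in a viscous fluid:
the full Prodi--Serrin range and Lipschitz boundaries}
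\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finitely many rigid bodies moving in a viscous incompressible fluid
inside a bounded container. All boundaries are merely Lipschitz and carry
Navier's slip condition, the no-slip condition, or a mixture of the two. In
three dimensions we prove that a weak solution in $L^r(0,T;L^s)$, where
$2/r+3/s=1$ and $3\le s\le\infty$, is unique among all weak solutions up to
the first contact. The endpoint $L^\infty(0,T;L^3)$ is included without any
smallness assumption. In two dimensions no integrability condition is needed.
Examples with an external force show that the range of exponents cannot be
enlarged and that uniqueness can fail after a contact, even for a bounded
solution.
\end{abstract}

\section{Introduction}

Sedimentation, particle transport and the flow of suspensions are commonly
modelled by rigid bodies which move freely in a viscous incompressible fluid.
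The Navier--Stokes equations are then coupled with Newton's laws, through
either the no-slip condition or Navier's slip condition, on a domain which is
itself unknown. For the slip condition, weak solutions were constructed in
\cite{GH2} and \cite{CN}.

For a fluid alone in a smooth three-dimensional domain, a weak solution is
unique in the Leray--Hopf class if it satisfies the Prodi--Serrin condition
\begin{equation}\label{PS}
u\in L^r(0,T;L^s(\Omega)),\qquad \frac2r+\frac3s=1,\qquad 3\le s\le\infty .
\end{equation}
We refer to \cite{Se}, and to Kozono and Sohr \cite{KS} for $s=3$. When bodies
are present, two solutions live on different domains, and the change of
variables that identifies the domains creates errors involving the acceleration
and the pressure. In the plane this difficulty was overcome by Glass and Sueur
\cite{GS} for the no-slip condition and by Bravin \cite{Br} for the slip
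condition. In three dimensions Chemetov, Ne\v casov\'a and Muha \cite{CNM}
proved that a strong solution of the slip problem, with velocity in
$L^2(0,T;H^2)$, is unique among weak solutions. Muha, Ne\v casov\'a and
Rado\v sevi\'c \cite{MNR} weakened the hypothesis to \eqref{PS} with
$3<s<\infty$, for one body and boundaries of class $C^{2,1}$; see \cite{MNR2}
for the related regularity theorem. For a ball in a fluid filling the whole
space, where a translation fixes the domain, Maity and Takahashi \cite{MT}
obtained uniqueness under Prodi--Serrin conditions, including a critical one.

Our main result, Theorem \ref{main}, gives uniqueness in a container in the
whole range \eqref{PS}. It allows any number of bodies, Lipschitz boundaries
(so polyhedra are included), and any bounded friction coefficient $\beta\ge0$.
To our knowledge the case $s=3$ is new even for one smooth body in a smooth
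container, and the Lipschitz case is new for every $s$ and also in the plane.

The arguments in \cite{GS,CNM,MNR} use second derivatives of the velocity and
the gradient of the pressure, which need not be square integrable in a
Lipschitz domain. We keep two ideas from those papers: the change of variables
of \cite{IW,T}, and the observation of \cite{GS} that the difference of two
positions carries a factor $t$ which compensates for the singularity of
$\partial_tu$ at $t=0$. Our change of variables depends only on the current
position of the bodies. This gives an evolution equation in a fixed Hilbert
space, with no pressure, and we bound the time derivative by an energy argument.
At the endpoint we compare with a local solution for $L^3$ data, as in
\cite{KS}. That requires a Stokes resolvent estimate in a Lipschitz domain. For
the no-slip condition such estimates are due to Shen \cite{Sh}; see also
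\cite{GeSh,Sh2}. We prove the estimate we need, with slip allowed, from the
boundedness of the Helmholtz projection. For smooth domains an implication of
this kind was established in \cite{GHHS}.

Section \ref{sec:opt} shows that neither the exponents nor the restriction to
times before contact can be improved. The first example is derived from the
theorem of Albritton, Bru\'e and Colombo \cite{ABC}. Non-uniqueness after
contact was discovered by Starovoitov \cite{St2}; the second example realizes
his scenario with a bounded velocity and a force admitted by Theorem \ref{main}.
Both examples use the no-slip condition and a nonzero force. We do not decide
whether unforced examples exist.

\section{Preliminaries}

Let $N=2$ or $3$. The container $\Omega$ and the bodies $S_1,\dots,S_m$ are
bounded Lipschitz domains in $\R^N$. A \emph{position} is an $m$-tuple
$B=(B_1,\dots,B_m)$ of orientation preserving isometries. It is
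\emph{contact-free} if the sets $B_j(\overline{S_j})$ are pairwise disjoint and
contained in $\Omega$. The fluid then fills
\[
\Omega_F(B)=\Omega\setminus\bigcup_jB_j(\overline{S_j}),
\]
which need not be connected. The initial position $B=\id$ is assumed to be
contact-free, and we write $\Omega_F=\Omega_F(\id)$.

We fix a viscosity $\mu>0$ and a positive density $\rho_0$ with
$\rho_0,1/\rho_0\in L^\infty(\Omega)$ and $\rho_0=1$ in $\Omega_F$. We also fix
a Borel set $\Gamma\subset\partial\Omega_F$, on which the fluid adheres, and a
friction coefficient $0\le\beta\in L^\infty(\partial\Omega_F)$. These objects
move with the bodies, and the transported density is denoted by $\rho$. The
velocity $u$ is defined on all of $\Omega$ and is rigid on each body. On
$\partial\Omega_F(B)$, let $n$ be the normal pointing out of the fluid and let
$[u]$ be the fluid velocity minus the solid velocity, the latter being zero on
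$\partial\Omega$. With $\D u=\frac12(\nabla u+\nabla u^T)$,
$\mathbb T=2\mu\D u-pI$ and $S_j(t)=B_j(t,S_j)$, the equations are
\begin{gather}
\partial_tu+(u\cdot\nabla)u=\dv\mathbb T+f,\qquad \dv u=0
\qquad\text{in }\Omega_F(B(t)),\label{NS}\\
\begin{aligned}
\frac d{dt}\int_{S_j(t)}\rho u&=-\int_{\partial S_j(t)}\mathbb Tn+\int_{S_j(t)}\rho f,\\
\frac d{dt}\int_{S_j(t)}\rho\,x\times u&=-\int_{\partial S_j(t)}x\times\mathbb Tn+\int_{S_j(t)}\rho\,x\times f,
\end{aligned}\\
[u]=0\ \text{ on }\Gamma,\qquad
[u]\cdot n=0,\quad(\mathbb Tn+\beta[u])_{\rm tan}=0\ \text{ on the rest of the boundary}.\label{BC}
\end{gather}
The problem of \cite{CNM} is the case $m=1$, $\Gamma=\partial\Omega$, $f=0$,
with constant $\beta>0$. Throughout, the force satisfies
\begin{equation}\label{force}
f,\quad t\,\partial_tf,\quad t\,\nabla f\ \in L^2(0,T;L^{6/5}(\Omega)).
\end{equation}
In particular, gravity is allowed.

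Let $H_B$ be the space of divergence-free fields in $L^2(\Omega)$ which have
zero normal trace on $\partial\Omega$ and are rigid on each $B_j(S_j)$. Put
\begin{gather*}
V_B=\{v\in H_B:\ v\in H^1(\Omega_F(B)),\ [v]=0\text{ on }\Gamma\},\qquad
\|v\|_{V_B}^2=\|v\|_2^2+\|\nabla v\|_{L^2(\Omega_F(B))}^2,\\
a_B(u,v)=2\mu\int_{\Omega_F(B)}\D u:\D v+\int_{\partial\Omega_F(B)}\beta\,[u]\cdot[v].
\end{gather*}
Here $\|\cdot\|_p$ is the $L^p$ norm in space. Every $v\in V_B$ satisfies
$[v]\cdot n=0$.

\begin{definition}\label{def}
Let $u_0\in H_{\id}$. A pair $(B,u)$ is a weak solution of
\eqref{NS}--\eqref{BC} on $[0,T]$ if the following conditions hold.

1) $B$ is a Lipschitz path of contact-free positions, $B(0)=\id$, and
$\partial_tB_j(t,y)=u(t,B_j(t,y))$ for $y\in S_j$ and a.e.\ $t$.

2) $u$ is weakly continuous from $[0,T]$ to $L^2(\Omega)$, $u(0)=u_0$,
$u(t)\in H_{B(t)}$, and $u\in L^2(0,T;V_{B(t)})$. Moreover
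\begin{equation}\label{weak}
\int_0^T\Big\{\int_\Omega\rho u\cdot\big(\partial_t\psi+(u\cdot\nabla)\psi\big)
-a_{B(t)}(u,\psi)+\int_\Omega\rho f\cdot\psi\Big\}\,dt=0
\end{equation}
for all $\psi\in L^\infty(0,T;V_{B(t)})$ which vanish near $t=0$ and $t=T$ and
satisfy $\partial_t\psi\in L^2((0,T)\times\Omega)$. Derivatives are taken
separately in the fluid and in the bodies.

3) For a.e.\ $t$,
\begin{equation}\label{energy}
\frac12\int_\Omega\rho|u(t)|^2+\int_0^ta_B(u,u)
\le\frac12\int_\Omega\rho_0|u_0|^2+\int_0^t\!\int_\Omega\rho f\cdot u .
\end{equation}
\end{definition}

By Korn's inequality, the weak solutions with energy inequality considered in
\cite{CN,CNM} satisfy this definition on every compact interval preceding the
first contact.

We recall two known results. The first is \cite[Theorem 11.1]{FMM} together
with \cite[Proposition 2.16]{MM}. It is used only at the endpoint $s=3$.

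\begin{teo}\label{helm}
Let $D\subset\R^3$ be a bounded Lipschitz domain, and let $\Q$ be the orthogonal
projection of $L^2(D)^3$ onto $\nabla H^1(D)$. There is $p_1\in(3,4)$ such that
$\Q$ is bounded in $L^p(D)^3$ for $p_1'\le p\le p_1$. Moreover, $\Q$ is bounded
in $H^\sigma(D)^3$ for $0\le\sigma<1/2$.
\end{teo}

The second is \cite[Theorem 1.1]{ABC}, with the form of the force and of one
solution as specified in the introduction of that paper. It is used only in
Section \ref{sec:opt}.

\begin{teo}\label{abc}
There are $T>0$ and $\bar U,\bar F\in C_c^\infty(\R^3)^3$ such that the
Navier--Stokes equations in the unit ball, with $\mu=1$, the no-slip condition,
zero initial velocity and force $t^{-3/2}\bar F(x/\sqrt t)$, have two distinct
Leray--Hopf solutions on $(0,T)$. One of them is $t^{-1/2}\bar U(x/\sqrt t)$.
\end{teo}

We close the section with some notation and a standard inequality. Write
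$H=H_{\id}$, $V=V_{\id}$ and $(U,W)=\int_\Omega\rho_0U\cdot W$. The space $V$ is
dense in $H$ (see Appendix \ref{sec:LT}), so $V\subset H\subset V'$. On an
interval $(0,\tau)$, always with $\tau\le1$, we abbreviate $L^r(0,\tau;X)$ to
$L^rX$ and set
\[
\|W\|_E=\|W\|_{L^\infty H}+\|W\|_{L^2V},\qquad
b(U,W)=\big\||U|\,|W|\big\|_2+\|U\|_2\|W\|_2 .
\]
Note that $b(U,W)\le C\|U\|_4\|W\|_4$. We call $(r,s)$ a \emph{Serrin pair} if
$2/r+N/s=1$ and $N<s\le\infty$. Then $2\le r<\infty$.

\begin{lemma}\label{interp}
For a Serrin pair, $\|b(Z,W)\|_{L^2(0,\tau)}\le C\|Z\|_{L^rL^s}\|W\|_E$, with $C$
independent of $\tau$. In particular $Z\in L^4L^4$ whenever $Z\in L^rL^s$ and
$\|Z\|_E<\infty$.
\end{lemma}

\begin{proof}
Let $1/p=1/2-1/s$. The Gagliardo--Nirenberg inequality in $\Omega_F$ and the
equivalence of norms on rigid fields give
\begin{equation}\label{GN}
\|W\|_p\le C\|W\|_2^{1-N/s}\|W\|_V^{N/s}.
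\end{equation}
Since $b(Z,W)\le C\|Z\|_s\|W\|_p$, H\"older's inequality in time finishes the proof.
\end{proof}

\section{Weak-strong uniqueness}

\begin{teo}\label{main}
Let $(B^1,u_1)$ and $(B^2,u_2)$ be weak solutions on $[0,T]$ with the same
initial velocity and the same force, which satisfies \eqref{force}. Assume one
of the following:
\begin{enumerate}
\item[(i)] $N=2$;
\item[(ii)] $N=3$ and $u_2\in L^r(0,T;L^s(\Omega))$ with $2/r+3/s=1$, $3<s\le\infty$;
\item[(iii)] $N=3$, $u_2\in L^\infty(0,T;L^3(\Omega))$ and $f\in L^4(0,T;L^{6/5}(\Omega))$.
\end{enumerate}
Then $(B^1,u_1)=(B^2,u_2)$ on $[0,T]$.
\end{teo}

For solutions which may reach contact, the theorem applies on each compact
interval on which both are contact-free. By continuity of the positions, the two
solutions then have the same first contact time and agree until that time.

The proof occupies Lemmas \ref{transf}--\ref{principal}. We first transfer the
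problem to the fixed spaces $V\subset H$.

\begin{lemma}\label{transf}
There is a chart $q\mapsto B(q)$ of the positions near $B(0)=\id$, with $q$ in a
small closed ball of $\R^\nu$, $\nu=mN(N+1)/2$. There are also isomorphisms
$\cP_q:H\to H_{B(q)}$, with $\cP_0=I$, which map $V$ onto $V_{B(q)}$ and preserve
the $V$ norm and all $L^p$ norms up to constants. Finally there are operators
$L,M,A,\cN,\cF$ with the following properties.

\emph{(a)} The linear maps $L(q):H\to\R^\nu$, $M(q):H\to H$, $A(q):V\to V'$ are
bounded and smooth in $q$ in operator norm. The operators $M$ and $A$ are
symmetric and nonnegative, $M(0)=I$, $\la A(0)U,\Phi\ra=a_{\id}(U,\Phi)$, and
\[
(MU,U)\ge c\|U\|_2^2,\qquad \la AU,U\ra+\|U\|_2^2\ge c\|U\|_V^2 .
\]

\emph{(b)} The bilinear maps $\cN(q):(H\cap L^4)^2\to V'$ and
$K(q)(U,W):=\big((L(q)U)\cdot\partial_qM(q)\big)W$ are smooth in $q$. Their
values at $(U,W)$, and the values of their first $q$-derivatives, have $V'$ norm
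at most $C\,b(U,W)$. For $U,W,\Phi\in V$,
\begin{equation}\label{skew}
\la\cN(U,W),\Phi\ra+\la\cN(U,\Phi),W\ra=(K(U,W),\Phi).
\end{equation}

\emph{(c)} For $U\in V$ and $s>N$, $\cN(U,U)$ is the sum of two functions $G_1,G_2$ with
\[
\|G_1\|_2\le C\|U\|_2\|U\|_V,\qquad \|G_2\|_{s'}\le C\|U\|_2^{1-N/s}\|U\|_V^{1+N/s}.
\]

\emph{(d)} $\|\cF(t,q)\|_{V'}\le C\|f(t)\|_{6/5}\le g(t)$ and
$t\|\cF(t,q)-\cF(t,\tilde q)\|_{V'}\le g(t)|q-\tilde q|$ for some $g\in L^2(0,T)$.
Along a Lipschitz path, $\cF(t,q(t))$ is locally absolutely continuous for $t>0$,
and $t\|\frac d{dt}\cF(t,q(t))\|_{V'}\le(1+|q'|)g(t)$.

\emph{(e)} Let $(B,u)$ be a weak solution. On an interval where $B(t)=B(q(t))$,
the function $U=\cP_q^{-1}u$ is weakly continuous in $H$, belongs to $L^2V$, and solves
\begin{equation}\label{sys}
(M(q)U)'+A(q)U=\cN(q)(U,U)+\cF(t,q),\qquad q'=L(q)U .
\end{equation}
Moreover $\int\rho|u|^2=(MU,U)$, $a_B(u,u)=\la AU,U\ra$ and $\int\rho f\cdot u=\la\cF,U\ra$.
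\end{lemma}

The proof is given in Appendix \ref{sec:LT}. A pair $(q,U)$ obtained in (e) on
an interval $[0,\tau]$ will be called a \emph{transformed solution}. It satisfies
$q(0)=0$ and
\begin{equation}\label{Mprime}
M'W=K(U,W),\qquad\text{where } M'=\tfrac d{dt}M(q(t)).
\end{equation}
In Lemmas \ref{product}--\ref{L3} all operators are evaluated along one
Lipschitz path $q(t)$. Constants may depend on its Lipschitz constant and on the
given solutions, but they do not increase when $\tau$ is decreased.

\begin{lemma}\label{product}
Let $Z\in L^2V$ and $(MZ)'\in L^2V'$. Then $Z\in C([0,\tau];H)$. Let $U\in L^2V$
be weakly continuous in $H$. Assume either that $(MU)'\in L^2V'$, or that
$(MU)'\in L^2V'+L^{r'}L^{s'}$ and $Z\in L^rL^s$ for a Serrin pair. Then, for every $t$,
\begin{equation}\label{prod}
(MU,Z)\Big|_0^t=\int_0^t\big\{\la(MU)',Z\ra+\la(MZ)',U\ra-(M'U,Z)\big\}.
\end{equation}
\end{lemma}

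\begin{proof}
Extend $q,U,Z$ by even reflection at both ends of the interval, and denote
mollification in time by a subscript $\varepsilon$. Since $M$ is Lipschitz,
Friedrichs' commutator lemma gives
\[
\big((MZ)_\varepsilon-MZ_\varepsilon\big)'\to0,\qquad
\big((MU)_\varepsilon-MU_\varepsilon\big)'\to0\qquad\text{in }L^2H .
\]
Formula \eqref{prod} holds, with any initial time, for functions which are smooth
in time. Apply it with both functions equal to $Z_\varepsilon-Z_\delta$ and
average over the initial time. This shows that $Z_\varepsilon$ is Cauchy in
$C([0,\tau];H)$.

Now apply \eqref{prod} to $U_\varepsilon,Z_\varepsilon$ and let $\varepsilon\to0$.
The left side converges because $U_\varepsilon(t)\rightharpoonup U(t)$ and
$Z_\varepsilon(t)\to Z(t)$ in $H$ for every $t$. On the right, the terms in
$L^2V'$, $L^2V$ and $L^2H$ converge strongly. The part of $(MU)'$ in
$L^{r'}L^{s'}$ is approximated strongly, since $r',s'<\infty$, and it is paired
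with $Z_\varepsilon$, which converges weakly-$*$ in $L^rL^s$.
\end{proof}

\begin{lemma}\label{linear}
For $Z_0\in H$ and $G\in L^2V'$, the problem $(MZ)'+AZ=G$, $Z(0)=Z_0$ has a
unique solution in $L^2V$, and
\begin{equation}\label{lin1}
\|Z\|_E\le C\big(\|Z_0\|_2+\|G\|_{L^2V'}\big).
\end{equation}
If $N=3$ and $Z_0=0$, then also
\begin{equation}\label{lin2}
\|Z\|_{L^8L^4}\le C\|G\|_{L^4V'} .
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{prod} with $U=Z$ and Gronwall's lemma give \eqref{lin1} and
uniqueness. The Galerkin method gives existence. It therefore suffices to prove
\eqref{lin2} for the Galerkin system in a finite-dimensional space $V_k\subset V$,
uniformly in $k$.

Let $G_*\in V'$. Let $Y$ solve the homogeneous Galerkin system on $[\sigma,t]$,
with $(MY(\sigma),\Phi)=\la G_*,\Phi\ra$ for all $\Phi\in V_k$. Test with $Y$ and
with $(\cdot-\sigma)Y'$. Since $M'$ and $A'$ are bounded, we obtain
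\begin{equation}\label{smooth}
\|Y(t)\|_V\le C(t-\sigma)^{-1/2}\|Y(\sigma)\|_2 .
\end{equation}
The same estimate holds backwards in time for the Galerkin solution of
$-M\Psi'+A\Psi=0$ with $\Psi(t)=Y(t)$. As $(MY,\Psi)$ is constant,
\[
c\|Y(t)\|_2^2\le\la G_*,\Psi(\sigma)\ra\le C(t-\sigma)^{-1/2}\|G_*\|_{V'}\|Y(t)\|_2 .
\]
Using this on the first half of $[\sigma,t]$ and \eqref{smooth} on the second, we
get $\|Y(t)\|_V\le C(t-\sigma)^{-1}\|G_*\|_{V'}$. Hence
\[
\|Y(t)\|_4\le C\|Y(t)\|_2^{1/4}\|Y(t)\|_V^{3/4}\le C(t-\sigma)^{-7/8}\|G_*\|_{V'} .
\]
Duhamel's formula gives $\|Z(t)\|_4\le C\int_0^t(t-\sigma)^{-7/8}\|G(\sigma)\|_{V'}\,d\sigma$.
The Hardy--Littlewood--Sobolev inequality yields \eqref{lin2}.
\end{proof}

The next lemma is the relative energy estimate in a given moving geometry.

\begin{lemma}\label{relative}
Let $(q,U)$ be a transformed solution and $(r,s)$ a Serrin pair. There is
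$\eta>0$, independent of $\tau$, with the following property. If $Z\in L^2V$,
$\|Z\|_{L^rL^s}\le\eta$, $Z\in L^\infty H$, and
\[
(MZ)'+AZ=\cN(Z,Z)+\cF+\cR,\qquad Z(0)=U(0),\qquad\cR\in L^2V',
\]
then $\|U-Z\|_E\le C\|\cR\|_{L^2V'}$.
\end{lemma}

\begin{proof}
Lemma \ref{interp} gives $(MZ)'\in L^2V'$. Lemma \ref{transf}(c) gives
$(MU)'\in L^2V'+L^{r'}L^{s'}$, because $(1+N/s)r'=2$. By \eqref{energy} and
Lemma \ref{product}, for a.e.\ $t$,
\begin{align*}
\tfrac12(MU,U)\big|_0^t&\le\int_0^t\la\cF-AU,U\ra,\\
\tfrac12(MZ,Z)\big|_0^t&=\int_0^t\big\{\la\cN(Z,Z)+\cF+\cR-AZ,Z\ra-\tfrac12(M'Z,Z)\big\},\\
(MU,Z)\big|_0^t&=\int_0^t\big\{\la\cN(U,U)+\cF-AU,Z\ra\\
&\hspace{2.5cm}+\la\cN(Z,Z)+\cF+\cR-AZ,U\ra-(M'U,Z)\big\}.
\end{align*}
By \eqref{skew} and \eqref{Mprime},
\[
(M'U,Z)-\la\cN(U,U),Z\ra=\la\cN(U,Z),U\ra,\qquad\tfrac12(M'Z,Z)=\la\cN(U,Z),Z\ra .
\]
Add the first two relations and subtract the third. With $W=U-Z$ the result is
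\[
\tfrac12(MW,W)(t)+\int_0^t\la AW,W\ra\le\int_0^t\la\cN(W,Z)-\cR,W\ra .
\]
Coercivity, Gronwall's lemma and Lemma \ref{interp} give
$\|W\|_E^2\le C\eta\|W\|_E^2+C\|\cR\|_{L^2V'}\|W\|_E$. Choose $C\eta\le1/2$.
\end{proof}

The following lemma replaces the $H^2$ and pressure estimates of the earlier
proofs. Its proof uses weighted means in time instead of difference quotients.
The reason is that the error of such a mean is an exact multiple of its
derivative, so the variable operator $M$ produces no commutator.

\begin{lemma}\label{time}
Let $(q,U)$ be a transformed solution with $U\in L^rL^s$ for a Serrin pair. Then
$\|tU'\|_E<\infty$ if $\tau$ is small enough.
\end{lemma}

\begin{proof}
By Lemmas \ref{interp} and \ref{product}, $U\in L^4L^4\cap C([0,\tau];H)$ and
$(MU)'\in L^2V'$. For $k\ge1$ define
\[
J_kv(t)=k\int_0^1\theta^{k-1}v(\theta t)\,d\theta=kt^{-k}\int_0^t\sigma^{k-1}v(\sigma)\,d\sigma .
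\]
By Minkowski's inequality, $J_k$ has norm at most $k/(k-1/p)\le2$ in $L^pX$ for
$2\le p\le\infty$. Set
\[
Y=J_kU,\qquad W=tY'=k(U-Y).
\]
Then $Y\in H^1_{\rm loc}((0,\tau];V)$, $W\in C([0,\tau];H)\cap L^2V$ and $W(0)=0$.
Insert $U=Y+W/k$ in \eqref{sys} and use \eqref{Mprime}. On $(0,\tau)$ this gives
\begin{equation}\label{Weq}
\frac1k(MW)'+\frac1tMW=\cG+\frac1k\cR,
\end{equation}
where
\[
\cG=-AY+(\cN-K)(Y,Y)+\cF,\qquad \cR=-AW+\cN(W,U)+\cN(Y,W)-K(W,Y).
\]
We may differentiate $\cG$ for $t>0$, and find
\begin{align*}
(t\cG)'={}&\cG-AW+(\cN-K)(W,Y)+(\cN-K)(Y,W)\\
&+tq'\cdot\big\{-(\partial_qA)Y+(\partial_q\cN-\partial_qK)(Y,Y)\big\}+t\tfrac d{dt}\cF .
\end{align*}
The term $AW$ cancels in $\mathcal D:=(t\cG)'-\cR$. Therefore
\[
\|\mathcal D\|_{V'}+\|\cR+AW\|_{V'}\le C\big(b(U,W)+b(Y,W)+\|Y\|_V+\|Y\|_4^2+g\big).
\]
By Lemma \ref{interp} and the bounds for $J_k$, with $C$ independent of $k$,
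\begin{equation}\label{DR}
\|\mathcal D\|_{L^2V'}+\|\cR+AW\|_{L^2V'}\le C\|U\|_{L^rL^s}\|W\|_E+C .
\end{equation}
In particular $t\cG\in H^1(0,\tau;V')$ for each $k$, so $t\cG$ is bounded in $V'$.

Put $\mathcal E=(MW)'-\cR$. Equation \eqref{Weq} says that
$t\mathcal E=k(t\cG-MW)$. Thus $t^{k+1}\mathcal E\to0$ in $V'$ as $t\to0$, and
\[
(t^{k+1}\mathcal E)'=kt^k\mathcal E+kt^k\big((t\cG)'-\mathcal E-\cR\big)=kt^k\mathcal D .
\]
Integration gives $\mathcal E=\frac k{k+1}J_{k+1}\mathcal D$, that is,
\[
(MW)'+AW=(\cR+AW)+\frac k{k+1}J_{k+1}\mathcal D,\qquad W(0)=0 .
\]
By \eqref{lin1} and \eqref{DR}, $\|W\|_E\le C\|U\|_{L^rL^s}\|W\|_E+C$. Since
$r<\infty$, we can choose $\tau$, independently of $k$, so that
$C\|U\|_{L^rL^s}\le1/2$. Then $\|t(J_kU)'\|_E\le2C$ for all $k$. As $k\to\infty$,
$J_kU\to U$ in $C([0,\tau];H)$, and the claim follows by weak compactness.
\end{proof}

The endpoint is reduced to the Serrin pair $(8,4)$ by the next lemma.

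\begin{lemma}\label{L3}
Let $N=3$ and $f\in L^4L^{6/5}$. If $(q,U)$ is a transformed solution with
$U(0)\in L^3(\Omega)$, then $U\in L^8(0,\tau;L^4)$ for some $\tau>0$.
\end{lemma}

\begin{proof}
Let $A_0$ be the nonnegative self-adjoint operator in $H$ associated with $A(0)$,
and let $z(t)=e^{-tA_0}U(0)$. The spectral theorem gives $\|z\|_E<\infty$ and
$t\|z'\|_2+t^{1/2}\|z\|_V\le C$. Lemma \ref{semigroup} in Appendix \ref{sec:res}
gives $z\in L^8L^4$. Since $|q(t)|\le Ct$,
\[
G_0:=(Mz)'+Az=M'z+(M-I)z'+(A-A(0))z\ \in L^\infty V' .
\]
Let $\mathcal SG$ denote the solution in Lemma \ref{linear} with zero initial
value. Consider the equation
\[
Z=z+\mathcal S(\cF-G_0)+\mathcal S\cN(Z,Z)\qquad\text{in }L^8(0,\tau;H\cap L^4).
\]
By \eqref{lin2}, the bilinear map $\mathcal S\cN$ is bounded in this space,
uniformly in $\tau$, and the norm of $z+\mathcal S(\cF-G_0)$ tends to zero with
$\tau$. For small $\tau$ the contraction principle gives a solution with
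$\|Z\|_{L^8L^4}\le\eta$. It has $\|Z\|_E<\infty$ by \eqref{lin1}, and it satisfies
the hypotheses of Lemma \ref{relative} with $\cR=0$. Hence $U=Z$.
\end{proof}

We can now compare two solutions with different motions of the bodies.

\begin{lemma}\label{principal}
Let $(q_1,U_1)$ and $(q_2,U_2)$ be transformed solutions with the same force and
$U_1(0)=U_2(0)$. If $U_2\in L^rL^s$ for a Serrin pair, then they coincide on
$[0,\tau]$ for some $\tau>0$.
\end{lemma}

\begin{proof}
Take $\tau$ so small that Lemma \ref{time} applies to $U_2$ and
$\|U_2\|_{L^rL^s}\le\eta$, where $\eta$ is given by Lemma \ref{relative} for
$(q_1,U_1)$. Put $\delta=\|U_1-U_2\|_E$. From $q_i'=L(q_i)U_i$ and Gronwall's lemma,
\[
|q_1-q_2|\le Ct\delta,\qquad|q_1'-q_2'|\le C\delta .
\]
Let an index $i$ denote evaluation along $q_i$. Then $Z=U_2$ solves the equation
of Lemma \ref{relative} along $q_1$, with
\[
\cR=\big((M_1-M_2)U_2\big)'+(A_1-A_2)U_2-(\cN_1-\cN_2)(U_2,U_2)-(\cF_1-\cF_2).
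\]
By Lemma \ref{transf}(a), (b) and (d),
\[
\|\cR\|_{V'}\le C\delta\,\gamma(t),\qquad\gamma=t\|U_2'\|_2+\|U_2\|_V+\|U_2\|_4^2+g .
\]
Lemmas \ref{time} and \ref{interp} show that $\gamma\in L^2(0,\tau)$. Lemma
\ref{relative} now gives $\delta\le C\|\gamma\|_{L^2(0,\tau)}\,\delta$. For small
$\tau$ this forces $\delta=0$, and then $q_1=q_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In all three cases $u_2\in L^4(0,T;L^4)$. Indeed, $[0,T]$ is covered by finitely
many intervals on each of which $B^2$ stays in a chart as in Lemma \ref{transf},
centred at one of its own positions. In such a chart we use
$\|U\|_4^2\le C\|U\|_2\|U\|_V$ in case (i), Lemma \ref{interp} in case (ii), and
$\|U\|_4^2\le C\|U\|_3\|U\|_V$ in case (iii). Consequently $(MU_2)'\in L^2V'$ in
each chart. By \eqref{prod}, \eqref{skew} and \eqref{Mprime},
\[
\tfrac12(MU_2,U_2)'=\la\cF-AU_2,U_2\ra .
\]
So $u_2$ satisfies \eqref{energy} with equality at every time.

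Let $t_0$ be the largest time such that the solutions agree on $[0,t_0]$. It
exists by weak continuity. Suppose that $t_0<T$. Subtracting the energy equality
on $[0,t_0]$ from \eqref{energy}, we see that both solutions satisfy the energy
inequality starting from $t_0$. We may thus take $t_0$ as the initial time and
the common position at $t_0$ as the initial position. The assumptions on $f$ are
preserved, since $t-t_0\le t$.

Now $u_2$ belongs to a Serrin class on some initial interval. In case (i) the
pair is $(4,4)$, and in case (ii) it is given. In case (iii), weak continuity in
$L^2$ and the bound in $L^\infty L^3$ imply $u_2(t_0)\in L^3$, so Lemma \ref{L3}
gives the pair $(8,4)$. Lemma \ref{principal} then contradicts the choice of $t_0$.
\end{proof}

Lemmas \ref{L3} and \ref{principal} also give a statement with hypotheses on the
data alone.

\begin{corollary}
Let $N=3$ and $u_0\in H\cap L^3(\Omega)$, and let $f\in L^4(0,T;L^{6/5})$ satisfy
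\eqref{force}. Then any two weak solutions coincide on some initial time interval.
\end{corollary}

\section{Optimality of the assumptions}\label{sec:opt}

In this section $N=3$, $m=1$, $\mu=1$, $\rho\equiv1$, and the no-slip condition
holds on the whole boundary. Thus $V_B$ consists of the divergence-free fields in
$H^1_0(\Omega)$ which are rigid on the body, and
$a_B(u,\psi)=\int_\Omega\nabla u:\nabla\psi$. An orthogonal matrix $O$ acts on
vector fields by $v\mapsto Ov(O^{-1}\cdot)$. If the geometry, $u$ and $f$ are
invariant under a compact group of such matrices, it suffices to check
\eqref{weak} for invariant test functions, because averaging $\psi$ over the
group does not change the left side.

\begin{teo}\label{exponents}
There are a smooth container, a smooth body, and a force which satisfies
\eqref{force} and lies in $L^k(0,T;L^{6/5})$ for all $k<4$, such that the problem
with $u_0=0$ has two distinct weak solutions. One of them belongs to
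$L^\infty(0,T;L^3)$ and to every $L^r(0,T;L^s)$ with $2/r+3/s>1$.
\end{teo}

So the relation between $r$ and $s$ in Theorem \ref{main} is optimal, and so is
the exponent $4$ in (iii).

\begin{proof}
Let $\mathcal K$ be the group of the four diagonal matrices in $SO(3)$, and let
$x_0=(2,2,2)$. Take $\Omega=\{|x|<10\}$. The body is $\{|x|<9\}$ with the four
closed unit balls centred at $Ox_0$, $O\in\mathcal K$, removed. These cavities
are filled with fluid. For either solution $v$ in Theorem \ref{abc}, extended by
zero, set
\[
u(t,x)=\sum_{O\in\mathcal K}Ov(t,O^{-1}x-x_0),\qquad B(t)=\id,
\]
and define $f$ in the same way from the force of that theorem. A
$\mathcal K$-invariant rigid field is zero. Hence an invariant test function
vanishes on the body, and \eqref{weak} reduces to the weak formulation in the
cavities. The energy inequality is inherited as well.

By scaling, $\|f\|_{6/5}+t\|\partial_tf\|_{6/5}+t\|\nabla f\|_{6/5}\le Ct^{-1/4}$.
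For the self-similar solution, $\|u(t)\|_s\le Ct^{-1/2+3/(2s)}$. These bounds give
the stated integrability.
\end{proof}

With the above description of $V_B$, Definition \ref{def} also makes sense when
the body touches $\partial\Omega$; compare \cite{MNR}. In the next theorem such
positions are allowed.

\begin{teo}\label{contact}
There are a Lipschitz container, a convex body initially away from the wall, an
initial velocity, and a force with
\[
f\in L^\infty(0,2;L^2(\Omega)),\qquad\partial_tf,\ \nabla f\in L^\infty(0,2;L^{6/5}(\Omega)),
\]
for which two distinct weak solutions exist on $[0,2]$. One of them has bounded
velocity, and its body touches the wall only at $t=1$.
\end{teo}

\begin{proof}
As in \cite{St2}, the body leaves the wall in one solution and stays on it in the
other. In the gap we use a lubrication profile of the type employed in \cite{GH1}.

\emph{Step 1: a family of velocity fields.} Write $x=(x',x_3)$ and $R=|x'|$. For
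$0\le h\le1$ let
\[
\Omega=\{R<5,\ 0<x_3<10\},\qquad S^h=\{h+R^{3/2}<x_3<h+8\}.
\]
The symmetry group is $O(2)$, acting on $x'$. Put
\[
d=h+R^{3/2},\qquad\zeta=x_3/d,\qquad\Theta(\zeta)=3\zeta^2-2\zeta^3 .
\]
We call $\{R<1,\ 0<\zeta<1\}$ the gap, and its part with $R<1/2$ the inner gap.
Let $\phi^*$ be a smooth invariant function, equal to $1$ near $\overline{S^0}$
and supported within distance $1/10$ of it. Let $\chi(R)$ be smooth, equal to $1$
for $R\le1/2$ and to $0$ for $R\ge3/4$. For $h>0$ set
$\phi=\chi\Theta(\zeta)+(1-\chi)\phi^*(x-he_3)$ in the gap and
$\phi=\phi^*(x-he_3)$ in the rest of $\Omega$. Define
\[
v_h=\operatorname{curl}\big(\tfrac12\phi\,(-x_2,x_1,0)\big)
=\big(-\tfrac12x'\partial_3\phi,\ \phi+\tfrac12x'\cdot\nabla'\phi\big).
\]
This field is Lipschitz, divergence-free, zero on $\partial\Omega$ and equal to
$e_3$ on $S^h$. In the inner gap its horizontal and vertical components are
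\[
v'=-\frac{x'}{2d}\Theta'(\zeta),\qquad v_3=\Theta(\zeta)-\frac{3R^{3/2}}{4d}\,\zeta\Theta'(\zeta),
\]
so that $\partial_3^2v'=6x'/d^3$. Define a pressure by
\[
p_h=\chi\Big(\partial_3v_3-\int_R^1\frac{6\theta\,d\theta}{(h+\theta^{3/2})^3}\Big)
\]
in the gap and $p_h=0$ in the rest of the fluid. In the fluid put
\[
w_1=v_h,\qquad w_2=\partial_hv_h+(v_h\cdot\nabla)v_h,\qquad w_3=-\Delta v_h+\nabla p_h .
\]
In the inner gap the most singular terms of $w_3$ cancel, leaving
$w_3=(\nabla'\partial_3v_3-\Delta'v',-\Delta'v_3)$.

There all these quantities are finite sums of terms $R^ad^{-b}P(\zeta,x'/R)$ with
$P$ a polynomial. In the bound for such a term, $\partial_3$ and $\partial_h$ cost
a factor $C/d$, and $\nabla'$ costs at most $C/R$. Direct differentiation bounds
the terms in the horizontal part of $w_3$ by $CR^{1/2}d^{-2}$, and those in its
vertical part by $CR^{-1/2}d^{-1}$. Using $R\le d^{2/3}$, we obtain
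\begin{equation}\label{point}
\begin{gathered}
|v_h|\le Cd^{-1/3},\qquad|\nabla v_h|+|\partial_hv_h|+|w_2|\le Cd^{-4/3},\\
|w_i|\le CR^{-1/2}d^{-4/3},\qquad|\nabla w_i|+|\partial_hw_i|\le CR^{-3/2}d^{-5/3}.
\end{gathered}
\end{equation}
For fixed $h>0$ we also have $v_h\in H^2$ and $p_h\in H^1$ in the fluid.

\emph{Step 2: the force.} We extend $w_i$ to an invariant field $\tilde w_i$ on
$\Omega$. The part $\chi(2R)w_i$ in the gap is a polynomial in $\zeta$. We
continue it into the body by the same formula, multiplied by a cutoff in $\zeta$
which vanishes for $\zeta\ge2$. This preserves \eqref{point}. The remainder is
the restriction of a smooth invariant function of
$(h,x)\in[0,1]\times\overline\Omega$. Since the gap has height $d$, and
\[
\int_0^1Rd^{-5/3}\,dR\le Ch^{-1/3},\quad\int_0^1d^{-5/3}\,dR\le Ch^{-1},\quad
\int_0^1R^{-4/5}d^{-1}\,dR\le Ch^{-13/15},
\]
we get
\begin{gather*}
\|v_h\|_2\le C,\qquad\|\nabla v_h\|_2+\|\partial_hv_h\|_2\le Ch^{-1/6},\\
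\|\tilde w_i\|_2\le Ch^{-1/2},\qquad
\|\nabla\tilde w_i\|_{6/5}+\|\partial_h\tilde w_i\|_{6/5}\le Ch^{-13/18}.
\end{gather*}
For divergence-free $\psi\in H^1_0(\Omega)$ which are rigid on $S^h$, consider
\begin{gather*}
l_1(\psi)=\int_\Omega(v_h-\tilde w_1)\cdot\psi,\qquad
l_2(\psi)=\int_\Omega\big(\partial_hv_h+(v_h\cdot\nabla)v_h-\tilde w_2\big)\cdot\psi,\\
l_3(\psi)=\int_\Omega(\nabla v_h:\nabla\psi-\tilde w_3\cdot\psi).
\end{gather*}
These functionals vanish if $\psi=0$ on $S^h$, so they depend only on the rigid
part of $\psi$. They are invariant, and the invariant rigid fields are the
multiples of $e_3$. Let $\vartheta$ be a smooth invariant function with integral
$1$, supported in $\{|x-5e_3|<1/2\}$. Then
\[
l_i(\psi)=c_i(h)\int_\Omega\vartheta\,e_3\cdot\psi,\qquad c_i(h)=l_i(v_h).
\]
The preceding bounds give $|c_i|\le Ch^{-1/2}$. To differentiate $c_i$, write the
integrals near the tip in the variables $(x',\zeta)$. Their domains are then
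fixed, and a derivative in $h$ costs at most $C/d\le C/h$. The other contributions
are smooth in $h\in[0,1]$. Hence $|c_i'|\le Ch^{-3/2}$.

Now let $f_i=\tilde w_i+c_i\vartheta e_3$, and for $0\le t\le2$ put
\[
h(t)=(t-1)^{12},\qquad u_2=h'v_h,\qquad f=h''f_1+(h')^2f_2+h'f_3 .
\]
With $\theta=|t-1|$, our estimates yield
\begin{gather*}
\|f\|_2\le C\theta^4,\qquad\|\nabla f\|_{6/5}\le C\theta^{4/3},\qquad\|\partial_tf\|_{6/5}\le C\theta^3,\\
\|u_2\|_\infty+\|\nabla u_2\|_2+\|\partial_tu_2\|_2\le C\theta^7 .
\end{gather*}
In particular $f$ and $u_2$ extend continuously by zero to $t=1$. By construction,
for $t\ne1$ and all $\psi$ as above,
\[
\int_\Omega\big(\partial_tu_2+(u_2\cdot\nabla)u_2\big)\cdot\psi+\int_\Omega\nabla u_2:\nabla\psi=\int_\Omega f\cdot\psi .
\]
Integration by parts gives \eqref{weak}, and the choice $\psi=u_2$ gives
\eqref{energy}. So $u_2$, with the body at $S^{h(t)}$, is a bounded weak solution.

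\emph{Step 3: the second solution.} On $[0,1]$ take the same solution. On $[1,2]$
keep the body at $S^0$. Let $V_*$ be the space of invariant divergence-free fields
in $H^1_0(\Omega)$ which vanish on $S^0$. Hopf's Galerkin construction in $V_*$
gives a field $u_1$ on $[1,2]$, with $u_1(1)=0$, which satisfies the energy
inequality and the weak formulation for test functions with values in $V_*$.

It remains to show that at contact every invariant admissible field $\psi$ lies
in $V_*$. We use the flux argument of \cite{St1}. On $S^0$ we have $\psi=ce_3$.
For a.e.\ $R<1$, the flux of $\psi$ through
$\Sigma_R=\{|x'|=R,\ 0<x_3<R^{3/2}\}$ is therefore $-\pi cR^2$. The
Cauchy--Schwarz inequality and the Poincar\'e inequality in $x_3$ give
\[
c^2R^4\le CR^{5/2}\int_{\Sigma_R}|\psi|^2\le CR^{11/2}\int_{\Sigma_R}|\nabla\psi|^2 .
\]
Since $R^{-3/2}$ is not integrable at $0$, it follows that $c=0$. Thus $u_1$ is a
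weak solution on $[0,2]$. Its body stays on the wall, while the body of $u_2$
leaves it.
\end{proof}

\section{Appendix. Local transformation}\label{sec:LT}

We prove Lemma \ref{transf}, using a variant of the construction in \cite{IW,T}.
Choose a basis $\xi_1,\dots,\xi_\nu$ of the $m$-tuples of rigid fields. Cutting
off vector potentials (stream functions if $N=2$), we find divergence-free fields
$\Lambda_i\in C_c^\infty(\Omega)$ which equal the $j$-th component of $\xi_i$ near
$\overline{S_j}$. Let $X_q$ be the time-one flow of $\sum_iq_i\Lambda_i$. It is a
volume preserving diffeomorphism of $\Omega$, smooth in $(q,y)$ and equal to the
identity near $\partial\Omega$. For small $q$ it coincides with an isometry
$B_j(q)$ on a fixed neighbourhood of $\overline{S_j}$. The map $q\mapsto B(q)$ is
the exponential chart of the group of positions. Define
\[
(\cP_qU)(X_q(y))=\nabla X_q(y)\,U(y).
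\]
Since $\int\cP_qU\cdot\nabla\varphi=\int U\cdot\nabla(\varphi\circ X_q)$, and since
$X_q$ is an isometry near the bodies and near the wall, $\cP_q$ has the stated
mapping properties.

For $e\in\R^\nu$, the field $\Lambda_{q,e}=(e\cdot\partial_qX_q)\circ X_q^{-1}$ is
smooth, divergence-free, compactly supported and rigid near each displaced body.
As $B(q)$ is a chart, the map from $e$ to these $m$ rigid fields is an
isomorphism. We define $L(q)U$ as the unique $e$ for which
$\Lambda_{q,e}=\cP_qU$ on the bodies.

For $U\in H$, the field $U-\Lambda_{0,L(0)U}$ vanishes on the bodies and is
orthogonal to gradients in $\Omega_F$. It is therefore an $L^2$ limit of
divergence-free fields in $C_c^\infty(\Omega_F)$. This proves that $V$ is dense in $H$.

With $u=\cP_qU$, $w=\cP_qW$, $\psi=\cP_q\Phi$ and $\Lambda=\Lambda_{q,L(q)U}$, set
\begin{gather*}
(M(q)U,\Phi)=\int_\Omega\rho u\cdot\psi,\quad\la A(q)U,\Phi\ra=a_{B(q)}(u,\psi),\quad
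\la\cF(t,q),\Phi\ra=\int_\Omega\rho f(t)\cdot\psi,\\
\la\cN(q)(U,W),\Phi\ra=\int_{\Omega_F(B(q))}w\cdot\big((u-\Lambda)\cdot\nabla\big)\psi
+\int_\Omega\rho\,w\cdot(\psi\cdot\nabla)\Lambda .
\end{gather*}
After the substitution $x=X_q(y)$, these are integrals over fixed sets with
coefficients smooth in $q$. The boundary term in $A$ does not depend on $q$, and
$\|\Lambda\|_{C^k}\le C_k\|U\|_2$. Together with Korn's inequality in $\Omega_F$,
this gives (a) and the bounds in (b), if the ball of parameters is small. The
functional $\cF(t,q)$ is represented by
$\rho_0\nabla X_q^Tf(t,X_q)\in L^{6/5}(\Omega)$. So (d) follows from
$V\subset L^6$ and the chain rule, with
\[
g=C\big(\|f\|_{6/5}+t\|\partial_tf\|_{6/5}+t\|\nabla f\|_{6/5}\big).
\]

For $U,W,\Phi\in V$, the field $u-\Lambda$ is divergence-free and tangent to the
boundary of the fluid. Hence
\begin{equation}\label{ibp}
\int_{\Omega_F(B(q))}w\cdot\big((u-\Lambda)\cdot\nabla\big)\psi
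=-\int_{\Omega_F(B(q))}\psi\cdot\big((u-\Lambda)\cdot\nabla\big)w .
\end{equation}
Differentiating $\int\rho_0\nabla X_qW\cdot\nabla X_q\Phi$ in the direction $L(q)U$ gives
\[
(K(U,W),\Phi)=\int_\Omega\rho\,\big\{w\cdot(\psi\cdot\nabla)\Lambda+\psi\cdot(w\cdot\nabla)\Lambda\big\}.
\]
These two identities prove \eqref{skew}. For (c), apply \eqref{ibp} with $w=u$.
Let $G_2$ be the contribution of $(u\cdot\nabla)u$, and let $G_1$ collect the terms
containing $\Lambda$. The bounds follow from H\"older's inequality and \eqref{GN}.

Finally, let $(B,u)$ be a weak solution with $B(t)=B(q(t))$. Condition 1) of
Definition \ref{def} says exactly that $q'=L(q)U$. The function $U$ is weakly
continuous because the adjoint of $\cP_q^{-1}$ is strongly continuous in $q$ on
$L^2(\Omega)$. For fixed $\Phi\in V$ and $\psi(t)=\cP_{q(t)}\Phi$, differentiation
of $\psi(t,X_{q(t)})=\nabla X_{q(t)}\Phi$ gives
\[
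\partial_t\psi=(\psi\cdot\nabla)\Lambda-(\Lambda\cdot\nabla)\psi
\]
in the fluid and in the bodies. So $\theta(t)\psi$ is admissible in \eqref{weak}
for every smooth $\theta$ with compact support in the interval. Since $u=\Lambda$
on the bodies, \eqref{weak} becomes the first equation of \eqref{sys}. This proves
(e).\hfill$\blacksquare$

\section{Appendix. The linear problem with data in $L^3$}\label{sec:res}

Let $N=3$ and let $D$ be one of the finitely many components of $\Omega_F$. Fix
$p\in(3,p_1)$, where $p_1$ is as in Theorem \ref{helm} for every component, and put
$\alpha=\frac32(\frac1p-\frac14)$. Let $\mathcal W$ be the space of complex fields
in $H^1(D)$ which are tangent to $\partial D$ and vanish on $\Gamma\cap\partial D$.
On $\mathcal W$ set
\[
a(z,\phi)=2\mu\int_D\D z:\D\bar\phi+\int_{\partial D}\beta z\cdot\bar\phi .
\]

\begin{lemma}\label{resolvent}
There are $\lambda_0\ge1$ and $C$ with the following property. Let
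$|\lambda|\ge\lambda_0$, $|\arg\lambda|\le2\pi/3$ and $F\in L^p(D)$. If
$z\in\mathcal W$ is divergence-free and
\[
\lambda\int_Dz\cdot\bar\phi+a(z,\phi)=\int_DF\cdot\bar\phi
\qquad\text{for all divergence-free }\phi\in\mathcal W,
\]
then $\|z\|_4\le C|\lambda|^{\alpha-1}\|F\|_p$.
\end{lemma}

\begin{proof}
We sum local energy estimates at a scale $\ell$ much larger than
$|\lambda|^{-1/2}$. The point is that the oscillation of the pressure at that
scale can be absorbed.

\emph{Step 1: localization.} Since $D$ is Lipschitz, there is $\ell_0\le1$ such
that, for each $\ell\le\ell_0$, $D$ has a finite covering by open sets
$D_j\subset D$ of bounded overlap. Each $D_j$ has diameter at most $C\ell$ and is
star-shaped with respect to a ball of radius $c\ell$. One can take interior balls
and cylinders in the boundary charts. There are also $\chi_j\in C_c^\infty(\R^3)$ with
\[
\sum_j\chi_j^2=1\ \text{ on }D,\qquad D\cap\operatorname{supp}\chi_j\subset D_j,\qquad|\nabla\chi_j|\le C/\ell .
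\]
On the $D_j$ the Sobolev and Poincar\'e inequalities hold with uniform, suitably
scaled constants. Moreover, every $g\in L^2(D_j)$ with mean zero is the divergence
of some $e\in H^1_0(D_j)$ with
\begin{equation}\label{bog}
\ell^{-1}\|e\|_2+\|\nabla e\|_2\le C\|g\|_2 ;
\end{equation}
see \cite[Section III.3]{Ga}. With $Q$ running over a grid of cubes of side $\ell$,
and $\varphi_j$ denoting the mean of $\varphi$ over $D_j$, put
\[
|v|_k=\Big(\sum_Q\|v\|_{L^2(Q\cap D)}^k\Big)^{1/k},\qquad
\cO_k(\varphi)=\ell^{-1}\Big(\sum_j\|\varphi-\varphi_j\|_{L^2(D_j)}^k\Big)^{1/k}.
\]
Replacing the cubes by the $D_j$ gives an equivalent norm, uniformly in $\ell$.
Also $\cO_k(\varphi)\le C|\nabla\varphi|_k$ and $\cO_k(\varphi)\le C\ell^{-1}|\varphi|_k$.

\emph{Step 2: the projection $\Q$.} We claim that, uniformly in $\ell$,
\begin{equation}\label{Qbound}
|\Q v|_k\le C|v|_k,\qquad2\le k\le p_1 .
\end{equation}
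Let $\nabla\varphi=\Q v$. Then $\nabla\varphi-v$ is orthogonal to
$\nabla(\chi_j^2(\varphi-\varphi_j))$. Since $k'\ge6/5$, this and the
Sobolev--Poincar\'e inequality give
\[
\|\chi_j\nabla\varphi\|_2\le C\|v\|_{L^2(D_j)}+\frac C\ell\|\varphi-\varphi_j\|_{L^2(D_j)}
\le C\|v\|_{L^2(D_j)}+C\ell^{\frac32-\frac3{k'}}\|\nabla\varphi\|_{L^{k'}(D_j)} .
\]
Sum the $k'$-th powers and use Theorem \ref{helm}. H\"older's inequality on each
cube gives $\ell^{3/2-3/k'}\|v\|_{k'}\le|v|_{k'}$. Therefore
$|\Q v|_{k'}\le C|v|_{k'}$, and \eqref{Qbound} follows by duality.

\emph{Step 3: a gain for oscillating fields.} For $0<\varepsilon\le1$ let
$D^\varepsilon=\{x\in D:\operatorname{dist}(x,\partial D)>\varepsilon\ell\}$, and let
$\omega$ be an even standard mollifier of radius $\varepsilon\ell$. Extend
functions by zero outside $D$ and define
$I_\varepsilon v=1_{D^\varepsilon}\,(\omega*v)$. Then
\begin{equation}\label{Ieps}
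|I_\varepsilon v|_k\le C|v|_k,\qquad
|I_\varepsilon v|_k\le C(\varepsilon\ell)^{-1}|G|_k\quad\text{if }v=\dv G\text{ in }D .
\end{equation}
We claim that there is $\theta>0$ such that
\begin{equation}\label{gain}
\cO_p(\varphi)\le C\varepsilon^\theta|v|_p\qquad\text{whenever }\nabla\varphi=\Q(v-I_\varepsilon v).
\end{equation}
By \eqref{Qbound} and \eqref{Ieps}, $\cO_{p_1}(\varphi)\le C|v|_{p_1}$. The map
$v\mapsto(\varphi-\varphi_j)_j$ is linear. So, by interpolation between spaces of
$L^2$-valued sequences, it suffices to prove
$\cO_2(\varphi)\le C\varepsilon^{1/4}\|v\|_2$.

Let $g_j\in L^2(D_j)$ have mean zero and $\sum\|g_j\|_2^2\le1$. Take $e_j$ as in
\eqref{bog} and put $e=\ell^{-1}\sum e_j\in H^1_0(D)$. Then
$\|e\|_2+\ell\|\nabla e\|_2\le C$. By Theorem \ref{helm}, $w=\Q e$ satisfies
$\|w\|_{H^{1/4}(D)}\le C\ell^{-1/4}$. We have
\[
\ell^{-1}\sum_j\int_{D_j}(\varphi-\varphi_j)\bar g_j=-\int_D\nabla\varphi\cdot\bar e
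=-\int_Dv\cdot\overline{(w-I_\varepsilon^*w)} .
\]
In a Lipschitz domain, extension by zero is bounded on $H^{1/4}$, and
$\|\operatorname{dist}(\cdot,\partial D)^{-1/4}w\|_2\le C\|w\|_{H^{1/4}}$; see
\cite[Section 1.4.4]{Gr}. Since $I_\varepsilon^*w=\omega*(1_{D^\varepsilon}w)$, we obtain
\[
\|w-I_\varepsilon^*w\|_2\le\|w-\omega*w\|_2+\|w\|_{L^2(D\setminus D^\varepsilon)}
\le C(\varepsilon\ell)^{1/4}\|w\|_{H^{1/4}}\le C\varepsilon^{1/4}.
\]
Taking the supremum over $(g_j)$ proves \eqref{gain}.

\emph{Step 4: the pressure.} The divergence maps $\mathcal W$ onto the functions
in $L^2(D)$ with mean zero. Hence there is $\pi\in L^2(D)$ such that
\begin{equation}\label{withp}
\lambda\int_Dz\cdot\bar\phi+a(z,\phi)-\int_D\pi\dv\bar\phi=\int_DF\cdot\bar\phi
\qquad\text{for all }\phi\in\mathcal W .
\end{equation}
Any constant may be subtracted from $\pi$. Let $\delta=|\lambda|^{-1/2}$ and
$\ell=\kappa\delta$, where $\kappa\ge1$ will be fixed below, and let
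$\lambda_0=(\kappa/\ell_0)^2$. The constants below do not depend on $\kappa$ or
$\varepsilon$ until these are fixed. Consider the finite quantity
\[
\mathcal X=|\lambda|\,|z|_p+|\lambda|^{1/2}|\nabla z|_p .
\]
Take a second covering $(\hat D_i,\hat\chi_i)$ as in Step 1, at scale $\delta$, and
let $\hat\pi_i$ be the mean of $\pi$ over $\hat D_i$. Testing \eqref{withp} with the
field given by \eqref{bog} for $\pi-\hat\pi_i$, we get
\[
\delta^{-1}\|\pi-\hat\pi_i\|_{L^2(\hat D_i)}
\le C\big(\|F-\lambda z\|_{L^2(\hat D_i)}+\delta^{-1}\|\nabla z\|_{L^2(\hat D_i)}\big).
\]
Put $\tilde\pi=\sum_i\hat\chi_i^2\hat\pi_i$. Then
$\pi-\tilde\pi=\sum_i\hat\chi_i^2(\pi-\hat\pi_i)$ and
$\nabla\tilde\pi=\sum_i(\hat\pi_i-\pi)\nabla\hat\chi_i^2$. Sum the squares of the last
estimate over the sets $\hat D_i$ which meet a given cube $Q$, and then sum over
$Q$. This yields
\begin{equation}\label{ptilde}
\delta^{-1}|\pi-\tilde\pi|_p+|\nabla\tilde\pi|_p\le C(\mathcal X+|F|_p).
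\end{equation}
In the sense of distributions in $D$,
\[
v:=\lambda z-F+\nabla\tilde\pi=\dv G,\qquad G=2\mu\D z-(\pi-\tilde\pi)I .
\]
By \eqref{ptilde}, $|v|_p+\delta^{-1}|G|_p\le C(\mathcal X+|F|_p)$. Since $\Q z=0$,
\[
\nabla\tilde\pi=\Q(v-I_\varepsilon v)+\Q(I_\varepsilon v+F).
\]
Apply \eqref{gain} to the first term, and \eqref{Qbound} and \eqref{Ieps} to the
second. Adding $\cO_p(\pi-\tilde\pi)\le C\ell^{-1}|\pi-\tilde\pi|_p$, we arrive at
\begin{equation}\label{osc}
\cO_p(\pi)\le C\Big(\varepsilon^\theta+\frac1{\varepsilon\kappa}\Big)(\mathcal X+|F|_p)+C|F|_p .
\end{equation}

\emph{Step 5: local energy estimates.} Take $\phi=\chi_j^2z\in\mathcal W$ in
\eqref{withp}, with $\pi-\pi_j$ in place of $\pi$. The boundary term is
nonnegative, and $|\lambda x+y|\ge c(|\lambda|x+y)$ for $x,y\ge0$. Thus
\begin{align*}
|\lambda|\|\chi_jz\|_2^2+\|\chi_j\D z\|_2^2
\le{}&C\big(\|F\|_{L^2(D_j)}+\ell^{-1}\|\pi-\pi_j\|_{L^2(D_j)}\big)\|\chi_jz\|_2\\
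&+C\ell^{-1}\|z\|_{L^2(D_j)}\|\chi_j\D z\|_2 .
\end{align*}
Young's inequality, and Korn's inequality in $D$ applied to $\chi_jz$, give
\[
|\lambda|\|\chi_jz\|_2+|\lambda|^{1/2}\|\chi_j\nabla z\|_2
\le C\Big(\|F\|_{L^2(D_j)}+\frac1\ell\|\pi-\pi_j\|_{L^2(D_j)}+\frac{|\lambda|}\kappa\|z\|_{L^2(D_j)}\Big).
\]
Summing the $p$-th powers, we find
$\mathcal X\le C(|F|_p+\cO_p(\pi)+\kappa^{-1}\mathcal X)$. Insert \eqref{osc}, fix
$\varepsilon$ small, and then fix $\kappa$ large. The result is
\[
\mathcal X\le C|F|_p\le C\ell^{3/2-3/p}\|F\|_p .
\]
Finally, $\|z\|_{L^4(D_j)}\le C\ell^{-3/4}(\|z\|_{L^2(D_j)}+\ell\|\nabla z\|_{L^2(D_j)})$.
Since $p\le4$, it follows that
$\|z\|_4\le C\ell^{-3/4}|\lambda|^{-1}\mathcal X\le C|\lambda|^{\alpha-1}\|F\|_p$.
\end{proof}

The passage to a space-time estimate follows the interpolation argument of Giga \cite{Gi}.

\begin{lemma}\label{semigroup}
For $U_0\in H\cap L^3(\Omega)$ we have $\|e^{-tA_0}U_0\|_{L^8(0,1;L^4)}\le C\|U_0\|_3$.
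\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\Omega,\rho_0\,dx)$ onto $H$. For
$F\in L^p(\Omega)$ and $\lambda$ as in Lemma \ref{resolvent}, put
$Z=(\lambda+A_0)^{-1}\Pi F$ and $\Lambda=\Lambda_{0,L(0)Z}$. By self-adjointness,
\[
\|\Lambda\|_{C^2}\le C\|Z\|_2\le C|\lambda|^{-1}\|F\|_2 .
\]
The field $z=Z-\Lambda$ vanishes on the bodies. Since $[\Lambda]=0$, and
$\D\Lambda=0$ near $\partial\Omega_F$, it solves the problem of Lemma
\ref{resolvent} in each component, with right side $F-\lambda\Lambda+\mu\Delta\Lambda$.
Hence $\|Z\|_4\le C|\lambda|^{\alpha-1}\|F\|_p$.

Represent the semigroup by the Dunford integral over the rays
$2\lambda_0+e^{\pm2\pi i/3}[0,\infty)$. For $0<t\le1$ we obtain the first of the bounds
\[
\|e^{-tA_0}\Pi F\|_4\le Ct^{-\alpha}\|F\|_p,\qquad\|e^{-tA_0}\Pi F\|_4\le Ct^{-3/8}\|F\|_2 .
\]
The second follows from the spectral theorem and
$\|U\|_4\le C\|U\|_2^{1/4}\|U\|_V^{3/4}$. Thus the sublinear map
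$F\mapsto\|e^{-tA_0}\Pi F\|_4$, with values in functions on $(0,1)$, is of weak
types $(p,1/\alpha)$ and $(2,8/3)$. We have $2<3<p$ and
$\frac32(\frac13-\frac14)=\frac18$. By the Marcinkiewicz theorem the map is of
strong type $(3,8)$.
\end{proof}

\end{document}
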